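\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{The minimum circumference of $k$-critical graphs\\ has order $k+\log n/\log k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1963, Gallai built $k$-critical graphs on $n$ vertices with circumference
$O(k\log n/\log k)$. Shapira and Thomas proved the lower bound
$\log n/(100\log k)$ and asked for the right dependence on $k$. We show that
the minimum circumference has order $k+\log n/\log k$, and that it is
$(8+o(1))\log n/\log k$ when first $n$ and then $k$ tends to infinity. The same
holds for longest paths, with $16$ in place of $8$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph is \emph{$k$-critical} if it is not
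$(k-1)$-colourable but all its proper subgraphs are. The \emph{circumference}
of a graph is the length of a longest cycle. For all $k\geq 4$ and $n\geq k+2$
there are $k$-critical graphs on $n$ vertices (see~\cite{ST}). We denote by
$L_k(n)$ the minimum circumference of such a graph, and by $L'_k(n)$ the
minimum length of a longest path in such a graph.

The problem of estimating $L_k(n)$ was raised by Dirac~\cite{Dirac} in 1952
and appears as Problem~5.11 in~\cite{JT}. Kelly and Kelly~\cite{KK} proved
that $L_k(n)$ tends to infinity with $n$, and Alon, Krivelevich and
Seymour~\cite{AKS} proved that $L_k(n)\geq 2\sqrt{\log(n-1)/\log(k-2)}$. The
following theorem is due to Shapira and Thomas~\cite{ST}; its upper bound
comes from a 1963 construction of Gallai~\cite{Gallai}.

\begin{theorem}\label{th:ST}
For all $k\geq 4$ and $n\geq k+2$,
\[
\frac{\log n}{100\log k}\leq L_k(n)\leq \frac{2(k-1)}{\log(k-2)}\log n+2k .
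\]
\end{theorem}

The two coefficients of $\log n$ differ by a factor of order $k$: as $k$ grows,
one tends to zero and the other to infinity. Shapira and Thomas asked whether
there is a function $f$ such that $L_k(n)$ is within absolute constant factors
of $f(k)\log n$. They asked the same question for $L'_k(n)$, which is at least
$\log n/\log(k-2)$ by~\cite{AKS}, and for which Gallai's graphs leave a similar
gap. To our knowledge, both questions have remained open. We answer them.

\begin{theorem}\label{th:order}
There are absolute constants $c_1,c_2>0$ such that for all $k\geq 4$ and
$n\geq k+2$, both $L_k(n)$ and $L'_k(n)$ lie between
\[
c_1\Bigl(k+\frac{\log n}{\log k}\Bigr)\quad\text{and}\quad
c_2\Bigl(k+\frac{\log n}{\log k}\Bigr).
\]
\end{theorem}

So $f(k)=1/\log k$ works as soon as $n\geq k^k$, and no function works in the
whole range $n\geq k+2$. For large $k$ we also find the leading constants.

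\begin{theorem}\label{th:sharp}
For every $\varepsilon>0$ there is $k_0$ such that for all $k\geq k_0$ and all
$n$ large enough in terms of $k$ and $\varepsilon$,
\[
\Bigl|\,L_k(n)\frac{\log k}{\log n}-8\,\Bigr|\leq\varepsilon
\quad\text{and}\quad
\Bigl|\,L'_k(n)\frac{\log k}{\log n}-16\,\Bigr|\leq\varepsilon .
\]
\end{theorem}

Our proof of Theorem~\ref{th:sharp} shares a theme with the proof by Bonnet, Feghali, Nguyen, Scott, Seymour,
Thomass\'e and Trotignon~\cite{fragile} that graphs with no $3$-connected
subgraph are $4$-colourable. They strengthen their statement with precolouring
conditions, so that a short list of conditions can be carried through every
cutset by induction. We strengthen a bound on the number of vertices in a
similar way. Our cutsets have unbounded size, and the main work is to show that
the list of conditions to be carried is short unless there is a long cycle.
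The construction goes the other way: it has small cutsets across which very
many precolourings must be told apart.

Several ideas are borrowed. Recognising a vertex $v$ from a colouring of
$G-v$ is due to Alon, Krivelevich and Seymour~\cite{AKS}. Replacing precoloured
vertices by the colours they forbid is done in~\cite{CPST,Nguyen}. Our graphs
have the same overall shape as Gallai's, with a new gadget in place of his
cliques.

Theorem~\ref{th:order} is proved in Section~\ref{sec:order} and
Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:c} contains
remarks and open questions.

\section{Proof of Theorem~\ref{th:order}}\label{sec:order}

From here on $q=k-1\geq 3$, and a \emph{colouring} is a proper colouring with
colours in $[q]=\{1,\dots,q\}$. For a set $X$ of vertices, $N(X)$ is the set of
vertices outside $X$ with a neighbour in $X$. We identify a set of vertices
with the subgraph it induces. Recall that a $k$-critical graph has minimum
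degree at least $q$ and no clique cutset; in particular it is $2$-connected.

\subsection{The upper bound}

Fix an integer $r$ with $1\leq r\leq (q-1)/2$, and set
$m=\lfloor (q-1)/r\rfloor\geq 2$ and $s=r(q-1)$.

\begin{lemma}\label{l:gadget}
For every $j\in\{0,\dots,s\}$ there is a $k$-critical graph $B_j$ on at most
$qm^j+q+j$ vertices, with a vertex $z$ of degree at least $m^j$, such that
every path of $B_j-z$ has at most $4(q+j)$ vertices.
\end{lemma}

\begin{proof}
Take a clique $\{z_1,\dots,z_q\}$ and set $z=z_q$. Add $j$ vertices, split into
possibly empty groups $V_1,\dots,V_{q-1}$ of size at most $r$. Give each
$w\in V_i$ a set $D_w\subseteq[q]\setminus\{i\}$ of size $m$, so that the sets
within a group are disjoint, and join $w$ to $z_h$ for all $h\notin D_w$. Let
$S$ be the set of the $q+j$ vertices defined so far. An \emph{assignment} is a
choice of a colour $\alpha(w)\in D_w$ for each $w$. There are $m^j$
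assignments, and they correspond to the colourings of $S$ in which each $z_h$
has colour $h$.

For every assignment $\alpha$, add a star with centre $x^\alpha$ and leaves
$y^\alpha_1,\dots,y^\alpha_{q-1}$. Join $x^\alpha$ to $z$. Join $y^\alpha_i$ to
all vertices of $V_i$, and to $z_h$ for all $h\notin\{i\}\cup\alpha(V_i)$.
Every vertex of every star now has degree exactly $q$.

An assignment $\beta$ extends to the star of $\alpha$ if and only if
$\beta\neq\alpha$. Indeed, if $\beta=\alpha$, then each $y^\alpha_i$ must get
colour $i$, and no colour is left for $x^\alpha$. If $\beta(w)\neq\alpha(w)$
for some $w\in V_i$, then we give colour $\alpha(w)$ to $y^\alpha_i$, colour
$i$ to $x^\alpha$, and colour $h$ to $y^\alpha_h$ for $h\neq i$.

So the graph has no colouring, but it has one when any star is deleted. Let
$B_j$ be a minimal subgraph with no colouring. It is $k$-critical and meets
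every star. As its minimum degree is at least $q$, it contains every edge with
an end in a star, so $z$ has degree at least $m^j$ in it. A path of $B_j-z$
consists of fewer than $|S|$ vertices of $S$ and at most $|S|$ subpaths of
stars, each on at most three vertices.
\end{proof}

We combine these graphs with the construction of Haj\'os~\cite{Hajos}. Let $G$
and $B$ be $k$-critical graphs with exactly one common vertex $z$, and let
$zx\in E(G)$ and $zy\in E(B)$. To \emph{graft} $B$ on $zx$ is to form
$G\cup B$, delete $zx$ and $zy$, and add $xy$. The result is $k$-critical.
Indeed, $x$ and $z$ get equal colours in every colouring of $G-zx$, and
different colours in every colouring of $G-e$ for any other edge $e$. The same
holds for $y$ and $z$ in $B$. So the new graph has no colouring, and has one
when any edge is deleted.

\begin{lemma}\label{l:upper}
For every $n\geq k+2$ there is a $k$-critical graph $G$ on $n$ vertices with a
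vertex $z$ such that the number of vertices of every path of $G-z$ is at most
\[
p=\frac{8(q+s)\log n}{\log(m^s-1)}+63(q+s).
\]
Consequently $L_k(n)\leq p+1$ and $L'_k(n)\leq 2p$.
\end{lemma}

\begin{proof}
If $n\leq 2k$ then any $k$-critical graph on $n$ vertices will do. So assume
that $n'=n-k-1\geq k$. We start with $G=K_k$ and a vertex $z$ of it, and we
write $\Delta$ for the current degree of $z$. To add a \emph{layer} of $B_j$ is
to graft a copy of $B_j$ on each of some edges at $z$; the layer is
\emph{full} if all $\Delta$ edges are used. Once $z$ is deleted, each copy is
attached to the rest by a single edge. So a layer adds at most $8(q+j)$
vertices to a longest path of $G-z$.

Let $\Delta_j\geq\max(m^j,q)$ be the degree of $z$ in $B_j$. A full layer of
$B_j$ multiplies $\Delta$ by $\Delta_j-1$. Since
$|V(B_j)|\leq qm^j+q^2\leq 2q\Delta_j\leq 6q(\Delta_j-2)$, full layers preserve
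the inequality $|V(G)|\leq 6q\Delta$. We proceed in four steps, keeping
$|V(G)|\leq n'$ during the first three.

First, add as many full layers of $B_s$ as possible. There are at most
$\log n/\log(m^s-1)$ of them.

Second, if possible, add one full layer of $B_j$ with $j$ maximum; note that
$j<s$. We claim that $n'<4q^2\Delta$ afterwards. If no layer was added, then
$n'<6q\Delta+|V(B_0)|\Delta\leq 8q\Delta$. Otherwise, let $\Delta^-$ be the
degree of $z$ before this step. We have
$|V(B_{j+1})|\leq q^2\Delta_j\leq 2q^2(\Delta_j-1)$, so
\[
n'<6q\Delta^-+|V(B_{j+1})|\Delta^-\leq (6q+2q^2)\Delta\leq 4q^2\Delta .
\]

Third, graft as many copies of $B_0$ as possible, one at a time, filling each
layer before starting the next. As $(q-1)^6\geq 4q^2$, this uses at most six
layers. Now $n'-2q<|V(G)|\leq n'$.

Fourth, graft one $k$-critical graph on $n-|V(G)|+1$ vertices. This number is
between $k+2$ and $3k$, so such a graph exists, and the result has $n$
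vertices.

The initial clique and the last three steps contribute at most
$q+8(q+s)+48q+6k\leq 63(q+s)$ vertices to a longest path of $G-z$.
\end{proof}

For $r=1$ we have $m=s=k-2$, so $q+s\leq 2k$ and
$\log(m^s-1)=\Omega(k\log k)$. Lemma~\ref{l:upper} then gives the upper bounds
of Theorem~\ref{th:order}.

\subsection{The lower bound}

The lower bounds of Theorem~\ref{th:order} follow from Theorem~\ref{th:ST} and
the minimum degree. We give another proof, because Section~\ref{sec:sharp}
builds on it. Let $G$ be a $k$-critical graph with $n$ vertices and
circumference $\ell$.

\begin{lemma}\label{l:extend}
Let $P$ be a path with distinct ends $a,b$, let $X$ be a component of
$G-V(P)$, and suppose that some cycle contains $P$ and a vertex $v\in X$. If
$x,y\in X$ are neighbours of $a,b$ respectively, then some cycle contains $v$
and one of the paths $P+ax$ and $P+by$.
\end{lemma}

\begin{proof}
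It suffices to find a path of $X$ through $v$ that goes from $x$ to a neighbour
of $b$, or from $y$ to a neighbour of $a$. The given cycle provides a path $Q$
of $X$ through $v$, from a neighbour $a'$ of $a$ to a neighbour $b'$ of $b$.
Consider paths of $X$ that meet $Q$ exactly in their last vertex. If one goes
from $x$ to $a'Qv$, we continue it along $Q$ to $b'$ and are done. Likewise, we
are done if one goes from $y$ to $vQb'$. Otherwise, any two such paths from $x$
and from $y$ end on opposite sides of $v$ and are disjoint. Together with a
subpath of $Q$ they form a path from $x$ to $y$ through $v$.
\end{proof}

Fix an edge $P_0=x_{-1}x_0$, with left end $x_{-1}$ and right end $x_0$. A
\emph{search tree} consists of a word
$\sigma\in\{\text{left},\text{right}\}^d$ and a rooted tree with root on level
$1$ and all leaves on level $d$. Each node $u$ carries a set
$X(u)\subseteq V(G)$ and a vertex of this set. A \emph{branch} is a path from
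the root to a leaf. Along a branch we write $X_i$ and $x_i$ for the set and the
vertex on level $i$. We require the following.
\begin{itemize}
\item On every branch, appending $x_i$ at the end of $P_{i-1}$ indicated by
  $\sigma_i$ gives a path $P_i$ of $G$.
\item On every branch, $X_i$ is a component of $G-V(P_{i-1})$ that contains
  $x_i,\dots,x_d$ and a neighbour of each end of $P_{i-1}$.
\item Distinct children of a node carry distinct sets.
\end{itemize}
Thus $X_1=V(G)\setminus V(P_0)$, the set $X_{i+1}$ is a component of $X_i-x_i$,
and incomparable nodes carry disjoint sets. We identify a leaf with its vertex.
The path $P_d$ extends to a cycle through $X_d$, so $d+2\leq\ell$.

\begin{lemma}\label{l:tree}
There is a search tree with at least $n/2^{\ell}$ leaves.
\end{lemma}

\begin{proof}
Order $V(G)$, and let $v\notin V(P_0)$. Since $G$ is $2$-connected, some cycle
contains $P_0$ and $v$. Suppose that some cycle contains $P_{i-1}$ and $v$, and
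that $v\notin V(P_{i-1})$. Let $X_i$ be the component of $G-V(P_{i-1})$
containing $v$. Both ends of $P_{i-1}$ have neighbours in $X_i$. By
Lemma~\ref{l:extend}, we can extend one end to its first neighbour $x_i$ in
$X_i$, so that the new path $P_i$ and $v$ are still on a common cycle. Let
$\sigma_i$ record the end used, and stop when $x_i=v$.

Fewer than $2^{\ell-1}$ words arise, so at least
$(n-2)/2^{\ell-1}\geq n/2^\ell$ vertices $v$ yield the same word. For this
word, $x_i$ is determined by $P_{i-1}$ and $X_i$. So the sequences
$(x_1,\dots,x_i)$ of these vertices are the nodes of a search tree.
\end{proof}

We now use the argument of~\cite{AKS}. For each leaf $v$, choose a colouring
$c_v$ of $G-v$ in which $x_{-1},x_0$ have colours $1,2$, and record the colours
of $x_1,\dots,x_{d-1}$ on the branch of $v$. Suppose that two leaves $v,v'$
have the same record. Let $u$ be the first node of the branch of $v$ that is
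not on the branch of $v'$. Then $c_v$ and $c_{v'}$ agree on $N(X(u))$. Using
$c_{v'}$ on $X(u)$ and $c_v$ elsewhere, we colour $G$, a contradiction.

Hence $n\leq(2q)^\ell$. Also $\ell\geq k$ because of the minimum degree, and
$G$ has a path of length $\ell-1$. This completes the proof of
Theorem~\ref{th:order}.

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

For the upper bounds, apply Lemma~\ref{l:upper} with $r=\lfloor\log q\rfloor$.
As $k\to\infty$ we have $q+s=(1+o(1))s$ and $\log(m^s-1)=(1-o(1))s\log k$, so
the coefficient of $\log n$ in $p$ is $(8+o(1))/\log k$. The lower bounds
follow from the next statement, by taking $t$, then $k$, then $n$ large enough.

\begin{theorem}\label{th:strong}
For every integer $t\geq 1$ there is a constant $C_t$ with the following
property. If $k\geq 4$ and $G$ is a $k$-critical graph with $n$ vertices and
circumference $\ell$, then there is an integer $\lambda\geq 0$ such that
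$\ell\geq 2\lambda$, the graph $G$ has a path of length at least $4\lambda$,
and
\[
\log n\leq C_t\ell+\Bigl(1+\frac1t\Bigr)
\Bigl(\frac{\lambda}{4}+\frac{4\ell}{t}+4t(q^t+3)\Bigr)\log q .
\]
\end{theorem}

In Section~\ref{sec:order} we recorded one colour for each vertex of a cycle.
We shall see that, up to small errors, a colour needs to be recorded only when
a detour on three vertices can be inserted next to its vertex. This gains a
factor $4$. Moreover, a cycle can visit two branches of the search tree, and a
path can visit four.

A \emph{precolouring} is any map $\varphi$ from a set of vertices to $[q]$. It
\emph{extends} to a set $Z$ disjoint from its domain if $Z$ has a colouring in
which no vertex gets the colour of a precoloured neighbour. The next two lemmas
allow us to forget most of a precolouring.

\begin{lemma}\label{l:forget}
Let $Z$ be a connected set, $y\in Z$, and let $\varphi$ be a precolouring of
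vertices outside $Z$ that does not extend to $Z$. Let $D$ be a set of
precoloured vertices such that every path of $Z$ from $y$ to a neighbour of $D$
has fewer than $t$ vertices. Then we can uncolour all but at most $q^t$
vertices of $D$ so that the precolouring still does not extend to $Z$.
\end{lemma}

\begin{proof}
We use induction on $t$. If $t=1$ then $D$ has no neighbour in $Z$, and we
uncolour all of $D$. Let $t>1$, and consider each colour $c$ in turn. If $y$
has a precoloured neighbour of colour $c$, we keep one such neighbour.
Otherwise, once $y$ is precoloured with $c$, the precolouring fails to extend
to some component $Z'$ of $Z-y$. The induction hypothesis, applied to $Z'$ and
a neighbour of $y$ in $Z'$, gives at most $q^{t-1}$ vertices of $D$ to keep. In
both cases the kept vertices rule out colour $c$ at $y$. In total we keep at
most $q^t$ vertices of $D$.
\end{proof}

\begin{lemma}\label{l:detour}
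Let $I$ be a path on $|I|$ vertices, and let $\mathcal Z$ be a family of
pairwise disjoint connected sets, all disjoint from $I$. Suppose that every
path of $G[V(I)\cup\bigcup\mathcal Z]$ with the same ends as $I$ has at most
$g$ vertices. Then each of the following holds for all but at most $8^{|I|}$
sets $Z\in\mathcal Z$.
\begin{enumerate}
\item[(a)] There is $U\subseteq V(I)\cap N(Z)$ with $|U|\leq g/4+4$ such that
  at most two vertices of $Z$ have a neighbour in $I-U$.
\item[(b)] There are $U\subseteq V(I)$ with $|U|\leq g/t+3$ and $y\in Z$ such
  that every path of $Z$ from $y$ to a neighbour of $I-U$ has fewer than $t$
  vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $Z\in\mathcal Z$, fix a spanning tree of $Z$, with bipartition
$(Z_1,Z_2)$. The \emph{type} of $Z$ is $(S_1,S_2)$, where $S_i$ is the set of
vertices of $I$ with a neighbour in $Z_i$. There are at most $4^{|I|}$ types,
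so it suffices to show that each statement fails for at most $|I|$ sets of each
type. Fix a type with more than $|I|$ sets, and put $S=S_1\cup S_2$. If
$|S|\leq 2$, take $U=S$. Otherwise, let $a$ and $b$ be the first and last
vertices of $S$ along $I$.

A \emph{chain} is a path $w_1Q_1w_2\cdots Q_{h-1}w_h$, with $h\geq 0$, where
the \emph{joints} $w_i$ are in $S\setminus\{a,b\}$ and the \emph{links} $Q_i$
are paths in distinct sets of our type. Any two vertices of $S$ can be joined
through any set of our type. So, given two disjoint chains that use different
sets, we can replace $aIb$ by a path that contains both, using fewer than $|I|$
sets in all. Hence the two chains have at most $g$ vertices together.

For (a), consider only chains whose links have at least three vertices. Let
$C_1$ be such a chain with all joints in $S_1$ and as many joints as possible.
Choose $C_2$ in the same way for $S_2$, avoiding the joints and the sets used
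by $C_1$. Let $U$ consist of $a$, $b$ and the joints of both chains. Then
$4(|U|-2)-6\leq g$, so $|U|\leq g/4+4$. Let $Z$ be a set of our type used by
neither chain, and suppose that $I-U$ has a neighbour in $Z_i$. Then $C_i$ is
not empty; let $y_i\in Z_i$ be a neighbour of its last joint. The tree path
from $y_i$ to any other vertex of $Z_i$ has at least three vertices. Since
$C_i$ cannot be extended, $y_i$ is the only vertex of $Z_i$ with a neighbour in
$I-U$.

For (b), take a chain whose links have at least $t$ vertices, with as many
joints as possible. Let $U$ consist of $a$, $b$ and its joints, so that
$t(|U|-3)\leq g$. If $Z$ is a set of our type not used by the chain, then any
neighbour $y\in Z$ of the last joint is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
We take the search tree of Lemma~\ref{l:tree} and make it uniform in two ways.

Say that $x_p$ is \emph{older} than $x_{p'}$ if $p<p'$. On a branch, let
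$\beta_h(i)$ be the index of the $h$-th oldest vertex of $N(X_i)$, or $i$ if
$|N(X_i)|<h$. Since $N(X_{i+1})\subseteq N(X_i)\cup\{x_i\}$, the function
$\beta_h\colon[d]\to\{-1,\dots,d\}$ is non-decreasing. There are at most $4^d$
such functions. So, keeping a fraction at least $4^{-(t+2)d}$ of the branches,
we may assume that for each $i$, the $t+2$ oldest vertices of $N(X_i)$ have the
same indices on all branches.

Next put $M=4^t$, and treat the levels $i=d,\dots,2$ in this order. Class the
nodes on level $i-1$ by the integer $h\geq 0$ such that their number of
children is in $[M^h,M^{h+1})$. For some $h$, the children of class $h$ make up
a fraction at least $2^{-h-1}$ of level $i$. Keep only the branches through
this class, and only $m_i=M^h$ children of each of its nodes. The size of level
$i$ before this step is at most $2^{h+1}M^{h+1}\leq 2Mm_i^{1+1/t}$ times the
size of level $i-1$ after it. We end with a search tree $T$ in which every node
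on level $i-1$ has $m_i$ children, and
\begin{equation}\label{e:regular}
n\leq\bigl(2\cdot 4^{t+2}\cdot 2M\bigr)^{\ell}
\Bigl(\prod_{i=2}^d m_i\Bigr)^{1+1/t}.
\end{equation}

A level $i\geq 2$ is \emph{branching} if $m_i>1$; then $m_i\geq t+1$ and $4$
divides $m_i$. Cut $[d]$ into intervals, called \emph{blocks}, that start at
$1$ and at the branching levels. The levels $i$ of a block with
$\sigma_i=\text{left}$, if there are any, form a \emph{left segment}.
\emph{Right segments} are defined likewise. On each branch, the vertices
indexed by a segment form a subpath of $P_d$, which we also call a segment.

\begin{claim}\label{c:heavy}
The segments can be divided into \emph{heavy} and \emph{light} ones so that the
heavy segments have total size at most $2\ell/t$ and the following holds.
\begin{itemize}
\item[$(\star)$] If $i$ starts a block, $j\geq i$, and on some branch $X_j$ has
  at least $t+2$ neighbours in $P_{i-1}$, then $[i,j)$ contains at most two
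  light segments.
\end{itemize}
\end{claim}

\begin{proof}
Consider the indices $p$ such that $x_p$ is an inner vertex of $P_{i-1}$ for
some $i$ that starts a block. Let $\mu(p)$ be the least such $i$. It does not
depend on the branch, and it is a branching level. Let $e(p)$ be the largest
$j$ such that $x_p$ has a neighbour in $X_j$ on every branch. Say that $p$
\emph{covers} all segments contained in $[\mu(p),e(p))$, except the first left
one and the first right one. Let $\omega(p)$ be the total size of the segments
covered by $p$. A segment is heavy if it is covered by at least $t$ indices.

In the setting of $(\star)$, the $t+2$ oldest vertices of $N(X_j)$ have the
same indices on all branches, and at least $t$ of them are inner vertices of
$P_{i-1}$. Their indices satisfy $\mu(p)\leq i$ and $e(p)\geq j$. This proves
$(\star)$.

To bound the size of the heavy segments, we first build one detour. Suppose
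that $\omega(p)>0$, let $u$ be a node on level $\mu(p)$, and let $y\in X(u)$.
We show that $X(u)$ contains a path on at least $\omega(p)/2$ vertices from a
neighbour of $x_p$ to $y$. By symmetry, assume that left segments account for
at least half of $\omega(p)$. Let $j$ start the block that follows the first
left segment in $[\mu(p),e(p))$. Take two siblings $u',u''$ on level $j$ below
$u$, with $y\notin X(u')$, and a branch through $u'$. Walk from $x_p$ through
$X_{e(p)}$ to the left end of $P_{e(p)-1}$, and then back along this path to
the left end $w$ of $P_{j-1}$. The inner vertices of this walk are in $X(u')$
and include all left segments covered by $p$, and $w\in X(u)\setminus X(u')$.

We can continue from $w$ to $y$ because $X(u)\setminus X(u')$ is connected.
Indeed, the vertices $x_{\mu(p)},\dots,x_{j-1}$ form either one path, or two
paths joined through $X(u'')$. Each component left when they are deleted from
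$X(u)$ has a neighbour among them, and $X(u')$ is one of these components.

Now group the indices with $\omega(p)>0$ by the value of $\mu(p)$. In each
group select the $t$ indices with largest $e(p)$, or all of them if there are
fewer. Every heavy segment is covered by at least $t$ selected indices. Fix a
branch and a cycle containing its path $P_d$. For a selected $p$, follow
$P_{\mu(p)-1}$ from $x_p$, away from the edge $x_{-1}x_0$, until we reach
either the next selected vertex of the same group or the end of the path. The
subpaths obtained in this way are edge-disjoint. Both ends of the subpath of
$p$ have neighbours in the set of every sibling of the node of our branch on
level $\mu(p)$. There are at least $t$ such siblings, so we can replace each
subpath by a detour as above through a sibling of its own. The new cycle shows
that the sum of $\omega(p)/2$ over the selected indices is at most $\ell$. So
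the heavy segments have total size at most $2\ell/t$.
\end{proof}

We now define $\lambda$. If there are fewer than two branching levels, put
$\lambda=0$. Otherwise, let $i_1<i_2$ be the first two. The \emph{span} of a
node $u$ on level $i_2$ is the largest number of inner vertices of a path that
joins the ends of $P_{i_2-1}$ through $X(u)$. Let $\lambda$ be maximum such
that two nodes on level $i_1$ each have two descendants on level $i_2$ with
span at least $\lambda$.

\begin{claim}\label{c:lambda}
We have $\ell\geq 2\lambda$, and $G$ has a path of length at least $4\lambda$.
\end{claim}

\begin{proof}
We may assume that $\lambda>0$. By symmetry, assume that the block $[i_1,i_2)$
has a left segment, and let $b$ be the right end of $P_{i_1-1}$. Let $u$ be one
of the two nodes on level $i_1$ in the definition of $\lambda$. Its two
descendants give internally disjoint paths $Q,Q'$ between the left end $a'$ and
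the right end $b'$ of $P_{i_2-1}$, each with at least $\lambda$ inner vertices.
So $\ell\geq 2\lambda$. Note that $a'\in X(u)$. Follow $Q-b'$ to $a'$, then
$Q'$ to $b'$, then $P_{i_2-1}$ back to $b$. This is a path of length at least
$2\lambda$ in $X(u)\cup\{b\}$ that ends in $b$. The other node on level $i_1$
gives a second such path, and we concatenate the two.
\end{proof}

Next we set aside room for detours. By the choice of $\lambda$, we can mark at
most one child of each node so that every branch through a node of span more
than $\lambda$ contains a marked node. Consider a node with more than one
child; its level ends a block. Split its children into four parts of equal
size, and discard one part, which contains the marked child if there is one.
For a segment $I$ of the block and a part $\Pi$, let $g(I,\Pi)$ be the largest
number of vertices of a path with the same ends as $I$ in
$G[V(I)\cup\bigcup_{u\in\Pi}X(u)]$. For each of the at most two segments $I$ in
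turn, reserve a remaining part that maximises $g(I,\Pi)$. Then keep just one
part $\Pi$ that is neither discarded nor reserved, and set $g(I)=g(I,\Pi)$.
Note that $g(I)\geq|I|$.

Let $T'$ be the tree that is kept. In $T'$, a node on level $i-1$ has
$m'_i=\lceil m_i/4\rceil$ children. On a branch of $T'$, we can simultaneously
replace every segment $I$ outside the last block by a path on at least $g(I)$
vertices through its reserved part. So, summing over these segments,
\begin{equation}\label{e:g}
\sum_I g(I)\leq\ell
\qquad\text{and}\qquad
\sum_{I\text{ not in the first two blocks}}g(I)\leq\lambda .
\end{equation}

Call a segment $I$ \emph{long} if $|I|\geq t(q^t+3)$. Call it \emph{ordinary}
if it is light, not long, and not in the first two blocks. For $I$ outside the
last block, put
\[
\theta(I)=
\begin{cases}
2g(I)/t & \text{if $I$ is long,}\\
g(I)/4 & \text{if $I$ is ordinary,}\\
|I| & \text{otherwise.}
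\end{cases}
\]
By Claim~\ref{c:heavy} and~\eqref{e:g}, on every branch of $T'$,
\begin{equation}\label{e:theta}
\sum_I\theta(I)\leq\frac{\lambda}{4}+\frac{4\ell}{t}+4t(q^t+3).
\end{equation}

Lemma~\ref{l:detour} is useful only for large families, so we group the blocks
into \emph{stages}. The first stage starts at $1$. The stage that starts at $i$
is $[i,j)$, where $j>i$ is least such that $m'_{i+1}\cdots m'_j>40^{j-i}$, and
the next stage starts at $j$. We stop when there is no such $j$. By the
minimality of $j$,
\begin{equation}\label{e:stage}
m'_{i+1}\cdots m'_{j-1}\leq 40^{j-i}
\qquad\text{and}\qquad
m'_{h+1}\cdots m'_j>40^{j-h}\ \text{ for all } h\in[i,j).
\end{equation}
In particular $j$ is branching, so every stage is a union of blocks.

Consider a stage $[i,j)$, a node of $T'$ on a level $h\in[i,j)$ that starts a
block, and a segment $I$ of this block. Apply Lemma~\ref{l:detour} to $I$ and
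the sets carried by the descendants of the node on level $j$ of $T'$, with
$g=g(I)$. Use (b) if $I$ is long, and (a) otherwise. By~\eqref{e:stage}, the
exceptions make up a fraction at most $(8/40)^{j-h}$ of these descendants. Let
$T''$ consist of the branches of $T'$ that avoid all exceptions, over all
stages, nodes and segments. Since $2\sum_{h<j}5^{h-j}\leq 1/2$, each node of
$T''$ on level $i$ retains at least half of its descendants on level $j$. So
$T''$ has at least $8^{-d}\prod_i m_i$ leaves.

We count these leaves by induction over the stages, under arbitrary
precolourings. Let $u$ be a node of $T''$, and let $\varphi$ be a precolouring
of a subset of $N(X(u))$ that does not extend to $X(u)$. Count the leaves $v$
of $T''$ below $u$ such that $\varphi$ extends to $X(u)-v$. Let $\nu(u)$ be the
maximum of this number over all such $\varphi$. For the root, precolouring
$x_{-1},x_0$ with $1,2$ shows that all leaves of $T''$ are counted.

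\begin{claim}\label{c:step}
Let $[i,j)$ be a stage, and let $u$ be a node of $T''$ on level $i$. Put
$\rho=|N(X(u))|+j-i$ if the stage contains a light segment, and $\rho=0$
otherwise. Then $u$ has a descendant $u'$ on level $j$ of $T''$ such that
\[
\nu(u)\leq 320^{j-i}\cdot 64^{(t+5)\rho}\cdot q^{\sum\theta(I)}\cdot\nu(u'),
\]
where the sum is over the segments of the stage on a branch through $u'$.
\end{claim}

\begin{proof}
Fix $\varphi$ attaining $\nu(u)$. For each counted leaf $v$, fix an extension
$c_v$ of $\varphi$ to $X(u)-v$. On the branch of $v$, write $Z=X_j$ and
$W=\{x_i,\dots,x_{j-1}\}$. If $\rho>0$, rename the colours so that $\varphi$
uses the smallest ones, and permute the other colours in each $c_v$ so that
$c_v(W)\subseteq[\rho]$.

We have $N(Z)\subseteq N(X(u))\cup W$. So the precolouring
$\varphi\cup c_v|_W$ does not extend to $Z$, for otherwise $\varphi$ would
extend to $X(u)$. We treat the segments $I$ of the stage in turn and define
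sets $U_I,A_I,B_I\subseteq V(I)$.
\begin{itemize}
\item If $I$ is long, take $U$ and $y$ from Lemma~\ref{l:detour}(b), and apply
  Lemma~\ref{l:forget} to the current precolouring with $D=V(I)\setminus U$.
  Let $U_I$ be the set of vertices of $I$ that remain precoloured. Then
  $|U_I|\leq g(I)/t+3+q^t\leq\theta(I)$.
\item If $I$ is ordinary, let $U_I$ be given by Lemma~\ref{l:detour}(a), so
  that $|U_I|\leq\theta(I)+4$. At most two vertices of $Z$ have neighbours in
  $I-U_I$. Let $A_I$ and $B_I$ be their neighbourhoods in $I-U_I$.
\item Otherwise, let $U_I=V(I)$.
\end{itemize}
Sets left undefined are empty. Let $W_v$ be the part of $W$ that remains
precoloured at the end. The precolouring $\psi_v=\varphi\cup c_v|_{W_v}$ does
not extend to $Z$. The \emph{record} of $v$ consists of its ancestor on level
$j-1$ and, for each segment $I$, the sets $U_I,A_I,B_I$, the restriction of
$c_v$ to $U_I$, and the two sets of colours $c_v(A_I)$ and $c_v(B_I)$.

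Suppose that $v'$ has the same record as $v$. Then $v$ and $v'$ have the same
set $W$, and $\varphi\cup c_{v'}|_{W_v}$ forbids the same colours as $\psi_v$
at every vertex of $Z$. So $c_{v'}$ extends $\psi_v$ to $Z\setminus\{v'\}$. In
particular $v'\in Z$, so $v$ and $v'$ have the same ancestor $u'$ on level $j$.
Restricting $\psi_v$ to $N(Z)$, we see that at most $\nu(u')$ leaves share the
record of $v$.

It remains to count the records. By~\eqref{e:stage}, there are at most
$40^{j-i}\cdot 8^{j-i}$ choices for the ancestor and all the sets
$U_I,A_I,B_I$. Fix such a choice. A segment that is not ordinary then
contributes at most $q^{\theta(I)}$ choices of colours. An ordinary segment
contributes one choice if it has no neighbour in $Z$, as its three sets are
then empty. Otherwise it contributes at most
$q^{\theta(I)}\rho^4 4^{\rho}\leq q^{\theta(I)}64^{\rho}$ choices.

Finally, at most $t+5$ light segments of the stage have a neighbour in $Z$.
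Otherwise, since a block has at most two segments, some block starts at a level
$h$ with at least $t+2$ of these segments before $h$ and at least three in
$[h,j)$, contrary to $(\star)$. The claim follows.
\end{proof}

Apply Claim~\ref{c:step} repeatedly, starting at the root. After the last stage
we reach a node on some level $i$ with at most $40^{d-i}$ leaves below it,
because no further stage starts at $i$. Fix a branch of $T''$ through this
node.

\begin{claim}\label{c:rho}
On this branch, the sum of $\rho$ over all stages is at most $(t+5)\ell$.
\end{claim}

\begin{proof}
Let $J$ be the set of levels that start a stage containing a light segment. The
lengths of the stages sum to at most $\ell$. The $t+1$ oldest vertices of the
sets $N(X_i)$, $i\in J$, contribute at most $(t+1)\ell$. So it suffices to show
that no vertex of $P_d$ belongs to four of these sets without being among their
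$t+1$ oldest vertices. Suppose that one does, and let $i$ and $j$ be the first
and last of the four levels. Then $X_j$ has at least $t+2$ neighbours in
$P_{i-1}$, and $[i,j)$ contains three light segments, contrary to $(\star)$.
\end{proof}

By Claims~\ref{c:step} and~\ref{c:rho},
\[
8^{-d}\prod_{i=2}^d m_i\leq 320^{d}\cdot 64^{(t+5)^2\ell}\cdot
q^{\sum_I\theta(I)} .
\]
Together with~\eqref{e:regular}, \eqref{e:theta} and Claim~\ref{c:lambda}, this
proves Theorem~\ref{th:strong}, and hence Theorem~\ref{th:sharp}.
\end{proof}

\section{Conclusion and open questions}\label{sec:c}

\subsection{Vertex-critical graphs}

A graph is \emph{$k$-vertex-critical} if it is not $(k-1)$-colourable but
becomes so when any vertex is deleted. Such a graph has minimum degree at least
$k-1$ and no clique cutset, and our lower bounds never delete an edge. So
Theorems~\ref{th:order} and~\ref{th:sharp} also hold when the minimum is taken
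over $k$-vertex-critical graphs.

\subsection{The range of $n$}

In Theorem~\ref{th:sharp}, it is not enough that $\log n/\log k$ be much larger
than $k$. For $r=\lfloor\log q\rfloor$, the graph $B_s$ of
Lemma~\ref{l:gadget} has $n\geq m^s$ vertices and no path on more than
$4(q+s)+3=(4+o(1))\log n/\log k$ vertices. How large must $n$ be for the
constants $8$ and $16$ to take over?

\subsection{Small values of $k$}

Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma~\cite{treedepth} proved
that the treedepth of a $2$-connected graph is at most its circumference.
Running the argument of~\cite{AKS} on an elimination tree then gives
$L_k(n)\geq\log n/\log(k-1)$, which for small $k$ is better than what our
proofs yield. We do not know whether $L_k(n)/\log n$ converges for fixed $k$.
Does it converge for $k=4$, and to what value?

\end{document}
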